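\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The least prime with negative Hecke eigenvalue]
{On the least prime with negative Hecke eigenvalue for Siegel cusp forms of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Siegel cusp eigenform of degree $2$, weight $k$ and level $N$ whose spinor $L$-function has no pole. We prove that the eigenvalue of $T(p)$ on $F$ is negative for some prime $p \ll_{N,\eps} k^{2+\eps}$. This improves the bound $k^{5+\eps}$ of Paul and Saha, and removes their assumption of the Ramanujan conjecture in weight $2$. For forms of Yoshida type we obtain $p \ll_{N,\eps} k^{4/3+\eps}$. The first bound comes from a general theorem: a self-dual automorphic $L$-function without poles, of analytic conductor $Q$, has a negative coefficient at a prime $p \ll Q^{1+\eps}$. This is unconditional in degree at most $4$, and holds in every degree for tempered representations.
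\end{abstract}

\maketitle

\section{Introduction}
Write $S_k(\Gamma_0^{(2)}(N))$ for the space of Siegel cusp forms of degree $2$ and weight $k$ on the Siegel congruence subgroup of level $N$. By an \emph{eigenform} we mean a non-zero $F$ in this space with $T(n)F=\eta(n)F$ for all $n$ coprime to $N$. The numbers $\eta(n)$ are real, and we put $\lambda(n)=\eta(n)n^{3/2-k}$. The subject of this paper is
$$
p_F ~:=~ \min\{p \text{ prime} ~:~ p\nmid N,\ \eta(p)<0\},
$$
which plays the role of the least quadratic non-residue for $F$. The level $N$ is arbitrary throughout.

\subsection{Main results on Siegel cusp forms}
If the spinor $L$-function of $F$ has a pole at $s=3/2$, then $\eta(p)\ge 0$ for all $p\nmid N$, so these forms have to be left out. For $k\ge 3$ they are exactly the eigenforms in the generalized Maass subspace $S_k^*(\Gamma_0^{(2)}(N))$ of Paul and Saha \cite{PS}.\footnote{For $k\le 2$, a form of Howe--Piatetski-Shapiro type with one of its two characters trivial also has such a pole; see Section \ref{s:packets}. The treatment of this type in \cite[Proposition 3.3.1]{PS} takes both characters to be non-trivial.} Their Theorem 1.1.1 gives $p_F\ll_{N,\eps}k^{5+\eps}$, subject to the Ramanujan conjecture if $k=2$. Our main result lowers the exponent from $5$ to $2$ and needs no such assumption.

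\begin{thm}\label{t:main}
Let $F\in S_k(\Gamma_0^{(2)}(N))$ be an eigenform whose spinor $L$-function has no pole at $s=3/2$. Then, for every $\eps>0$,
$$
p_F ~\ll_{N,\eps}~ k^{2+\eps}.
$$
If $F$ is not CAP and $q_F$ is the conductor of its spinor $L$-function, then more precisely
$$
p_F ~\ll_{\eps}~ N^{\eps}\,(q_Fk^2)^{1+\eps}
$$
with an effective constant. For squarefree $N$ this gives $p_F\ll_\eps (Nk)^{2+\eps}$.
\end{thm}

The analytic conductor of the spinor $L$-function has size $q_Fk^2$. For forms of Yoshida type we can go below it by a power of $k$.

\begin{thm}\label{t:yoshida}
If $F\in S_k(\Gamma_0^{(2)}(N))$ is an eigenform of Yoshida type, then $p_F\ll_{N,\eps}k^{4/3+\eps}$ for every $\eps>0$.
\end{thm}

One expects that $p_F\ll_{N,\eps}k^\eps$, and this follows from the Riemann hypothesis for the spinor $L$-function and its Rankin--Selberg square. We have not been able to prove this, nor to reach an exponent below $2$ for all $F$. The next result shows that the exponent can be taken close to $1$, unless the first eigenvalues are abnormally small.

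\begin{thm}\label{t:dichotomy}
Let $F\in S_k(\Gamma_0^{(2)}(N))$ be an eigenform that is not CAP, and let $0<\vartheta\le 1$ and $0<\eps\le 1$. Then
$$
p_F\le k^{1+\vartheta+\eps}
\qquad\text{or}\qquad
\sum_{p\le k^\vartheta,\ p\nmid N}|\lambda(p)| ~\ll_{N,\eps}~ k^{\vartheta/2+\eps}.
$$
\end{thm}

For comparison, the expected order of the last sum is $k^\vartheta/\log k$.

We now describe earlier work. Kohnen and Sengupta \cite{KS} found, for $N=1$, an \emph{integer} $n\ll k^2\log^{20}k$ with $\eta(n)<0$. Brown \cite{Brown} treated higher level, and Das and Pal \cite{DP} studied the same question for Yoshida lifts. For self-dual cuspidal representations of $\GL_m$ of analytic conductor $Q$, Liu, Qu and Wu \cite{LQW} found a negative Dirichlet coefficient at an integer $n\ll Q^{1+\eps}$. Results of this kind do not bound $p_F$, because the negative value may come from a higher power of a prime. Indeed, no local relation prevents $\eta(p)$ from vanishing at every small prime. For primes, Cho and Kim \cite{CK}, following a method of Jin, proved a general bound under the Ramanujan conjecture. As noted in \cite{PS}, it yields $p_F\ll k^{7+\eps}$. We know of no published improvement on the exponent $5$ of \cite{PS}. Theorem \ref{t:main} attains at primes the exponent of Kohnen and Sengupta for integers.

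\subsection{Main result on automorphic $L$-functions}
Let $\cA_m$ be the set of self-dual isobaric sums $\Pi=\pi_1\boxplus\dots\boxplus\pi_l$, where $\pi_i$ is a unitary cuspidal automorphic representation of $\GL_{m_i}(\A)$ and $\sum m_i=m$, such that for each $i$:
\begin{itemize}
\item the central character of $\pi_i$ has finite order, and $\pi_i$ is not the trivial representation of $\GL_1(\A)$;
\item either $m_i\le 4$, or $\pi_i$ is tempered at all primes where it is unramified.
\end{itemize}

\begin{thm}\label{t:general}
Let $m\ge1$, $0<\eps\le 1$ and $\kappa=\eps/(200m^2)$. There is an effective constant $c=c(m,\eps)$ with the following property. Let $\Pi\in\cA_m$ have conductor $q$, analytic conductor $Q$ and Dirichlet coefficients $\lambda_\Pi(n)$. Let $N$ be a positive integer and let $x\ge cN^\eps Q^{1+\eps}$. Then there are at least $\kappa\log x$ primes $p\le x$ with $p\nmid Nq$ and
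$$
\lambda_\Pi(p) ~<~ -p^{-1/2+\kappa}.
$$
\end{thm}

\subsection{Methods}
The proof in \cite{PS} compares the first and second moments of the coefficients. The second moment is governed by a Rankin--Selberg $L$-function of conductor about $k^{10}$, which is the origin of the exponent $5$. That approach also needs a lower bound of Siegel type for a residue. We use neither an asymptotic formula for the second moment nor a lower bound for that residue. Instead, we estimate
$$
M(y)=\sum_{n\le y}|\lambda_\Pi(n)|\,n^{-1/2}
$$
in two ways, with $y$ slightly larger than $Q$.

First, the functional equations of the character twists of $\Pi$ transport the coefficient $\lambda_\Pi(1)=1$ to the integers just beyond $Q$. The root numbers oscillate, and this forces $M(y)$ to be at least a small power of $y/Q$ (Proposition \ref{p:lower}). This is more than the squarefull integers can supply. Combining twists with Deligne's bound for hyper-Kloosterman sums is an idea of Duke--Iwaniec \cite{DI} and Luo--Rudnick--Sarnak \cite{LRS}, who used it to obtain upper bounds for coefficients and local parameters.

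Second, suppose that $\lambda_\Pi(p)\ge0$ up to $y$. Then the untwisted functional equation bounds $M(y)$, up to a factor $y^\eps$, by $M(\sqrt y)$. By multiplicativity, $M(\sqrt y)^2$ is in turn at most about $M(y)$. Hence $M(y)\ll y^\eps$ (Proposition \ref{p:upper}), contradicting the first estimate. The squaring step is modelled on a device of Iwaniec \cite{Iw}.

For Theorem \ref{t:yoshida} we replace the first estimate by a convolution with the weight $2$ constituent of $F$, and apply a subconvexity bound of Lau, Liu and Ye \cite{LLY}.

Section \ref{s:prelim} collects the facts that we quote. Theorem \ref{t:general} is proved in Section \ref{s:general}, and Theorems \ref{t:main}--\ref{t:dichotomy} in Section \ref{s:siegel}.

\subsection{Notations}
The letter $p$ always denotes a prime, and $\A$ is the ring of adeles of $\Q$. We write $\omega(n)$ for the number of primes dividing $n$, and we often use that $\omega(n)\le\eps\log n+O_\eps(1)$. The $j$-fold divisor function is $d_j$, and $*$ is Dirichlet convolution. For real $a$ we put $a^{\pm}=\max(\pm a,0)$. We set $e(x)=e^{2\pi ix}$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Our $L$-functions have centre $1/2$ and do not include archimedean factors. A superscript $N$ indicates that the Euler factors at $p\mid N$ are removed.

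\section{Preliminaries}\label{s:prelim}

\subsection{Automorphic representations of $\GL_m(\A)$ and $L$-functions}
Let $\Pi\in\cA_m$ have conductor $q$, and write
$$
L(s,\Pi)=\sum_{n\ge1}\frac{\lambda_\Pi(n)}{n^s}=\prod_p\prod_{i=1}^m\Big(1-\frac{\alpha_{p,i}}{p^s}\Big)^{-1},
\qquad
L_\infty(s,\Pi)=\prod_{i=1}^m\Gamma_\R(s+\mu_i).
$$
The analytic conductor is $Q=q\prod_i(1+|\mu_i|)$. Since $\Pi$ is unitary and self-dual, the $\lambda_\Pi(n)$ are real and the multiset $\{\mu_i\}$ is stable under complex conjugation. Put $\beta_p=\max_i|\alpha_{p,i}|$. By \cite{LRS2, MS},
\begin{equation}\label{e:theta}
\beta_p\le p^\theta,\qquad \Re(\mu_i)\ge-\theta,\qquad\text{where }\ \theta=\frac12-\frac1{m^2+1}.
\end{equation}
In particular $|\lambda_\Pi(n)|\le d_m(n)n^\theta\ll_m n^{1/2}$. The following lemma is our substitute for the Ramanujan conjecture.

\begin{lem}\label{l:brumley}
For $\Pi\in\cA_m$ and $\eps>0$ we have $\sum_{p\nmid q}\beta_p^2\,p^{-1-\eps}\le\eps\log Q+O_{m,\eps}(1)$.
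\end{lem}

\begin{proof}
For a unitary cuspidal representation $\pi$ of $\GL_d(\A)$ with $d\le4$, Brumley \cite[Theorem 1 and Corollary 2]{Br} proved that
$$
\prod_p\sum_{j\ge0}\frac{\beta_p(\pi)^{2j}}{p^{j(1+\eps')}}~\ll_{\eps'}~Q(\pi)^{\eps'}\qquad\text{for all }\eps'>0;
$$
see also \cite[Hypothesis 1.1 and the remark after it]{BTZ}. Take $\eps'=\eps/m$ and pass to logarithms. This bounds the sum in the lemma, formed with a constituent of degree at most $4$, by $(\eps/m)\log Q+O_{m,\eps}(1)$. For a tempered constituent the sum is $O_\eps(1)$. Now add over the constituents.
\end{proof}

\subsection{Character twists}
Let $\chi$ be an even primitive Dirichlet character modulo $r$, where $r$ is either $1$ or a prime not dividing $q$. Let $\tau(\chi)$ be its Gauss sum. The function $L(s,\Pi\times\chi)=\sum\lambda_\Pi(n)\chi(n)n^{-s}$ is entire and has polynomial growth in vertical strips. It satisfies (see \cite{LRS})
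\begin{equation}\label{e:fe}
L(s,\Pi\times\chi)=\rho(\chi)\,r^{m(1/2-s)}\,\gamma(s)\,L(1-s,\Pi\times\overline\chi),
\end{equation}
where
\begin{equation}\label{e:root}
\gamma(s)=q^{1/2-s}\,\frac{L_\infty(1-s,\Pi)}{L_\infty(s,\Pi)},
\qquad
\rho(\chi)=\rho_r\,\chi(q)\Big(\frac{\tau(\chi)}{\sqrt r}\Big)^m.
\end{equation}
Here $|\rho_r|=1$, and $\rho_r$ depends only on $\Pi$ and $r$. By \eqref{e:theta}, $\gamma(s)$ is holomorphic for $\Re(s)\le1/2$.

Let $A\ge0$ be an integer and put $v_i=\frac12+it+\mu_i$. Using the stability of $\{\mu_i\}$ under conjugation, we get
\begin{equation}\label{e:gamma}
|\gamma(\tfrac12-A+it)|
=q^A\prod_{i=1}^m\Big|\frac{\Gamma_\R(v_i+A)}{\Gamma_\R(v_i-A)}\Big|
=q^A\prod_{i=1}^m\prod_{j=0}^{A-1}\frac{|v_i-A+2j|}{2\pi}
\ll_{m,A}Q^A(1+|t|)^{mA}.
\end{equation}

\begin{lem}\label{l:kloosterman}
Let $r\ge5$ be a prime not dividing $q$. For every integer $n$,
$$
\Big|\sum_{\chi}\rho(\chi)\overline\chi(n)\Big|~\le~(m+1)\sqrt r,
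$$
where $\chi$ runs over the $(r-3)/2$ even primitive characters modulo $r$.
\end{lem}

\begin{proof}
We may assume that $r\nmid n$. For $r\nmid a$, Deligne \cite{De} proved that
$$
\Kl_m(a)=\sum_{x_1\cdots x_m\equiv a \bmod r}e\Big(\frac{x_1+\dots+x_m}{r}\Big)
$$
has absolute value at most $mr^{(m-1)/2}$. Let $\overline q$ be the inverse of $q$ modulo $r$. Opening the Gauss sums and using orthogonality of the even characters gives
$$
\sum_\chi\chi(q)\overline\chi(n)\tau(\chi)^m=\frac{r-1}{2}\big(\Kl_m(n\overline q)+\Kl_m(-n\overline q)\big)-(-1)^m,
$$
where the last term removes the principal character. The lemma now follows from \eqref{e:root}.
\end{proof}

\subsection{Arthur packets and conductors}\label{s:packets}
We use Arthur's classification \cite{Ar} in the form given in \cite[Proposition 2.3.1]{PS}. An eigenform $F\in S_k(\Gamma_0^{(2)}(N))$ is of one of five types, and in each case we attach to it a self-dual representation $\Pi_F$ that is unramified outside $N$. Below, $p\nmid N$.
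\begin{enumerate}
\item \emph{General type} ($k\ge2$). Here $\Pi_F$ is the transfer of $F$ to $\GL_4(\A)$. It is cuspidal, and $\lambda(p)=\lambda_{\Pi_F}(p)$.
\item \emph{Yoshida type} ($k\ge2$). The transfer is $\Pi_F=\pi_1\boxplus\pi_2$, where $\pi_1\not\simeq\pi_2$ come from newforms of trivial character and of weights $2$ and $2k-2$ respectively. Again $\lambda(p)=\lambda_{\Pi_F}(p)$.
\item \emph{Saito--Kurokawa type}. We have $\lambda(p)=\lambda_0(p)+(p^{1/2}+p^{-1/2})\chi_0(p)$ with $|\lambda_0(p)|\le2$ and $\chi_0^2=1$. We put $\Pi_F=\chi_0$.
\item \emph{Soudry type} ($k\le2$). We have $\lambda(p)=(p^{1/2}+p^{-1/2})\lambda_{\pi_0}(p)$, where $\pi_0$ is a self-dual cuspidal representation of $\GL_2(\A)$. We put $\Pi_F=\pi_0$.
\item \emph{Howe--Piatetski-Shapiro type} ($k\le2$). We have $\lambda(p)=(p^{1/2}+p^{-1/2})(\chi_1(p)+\chi_2(p))$ with $\chi_1\ne\chi_2$ and $\chi_i^2=1$. We put $\Pi_F=\chi_1\boxplus\chi_2$.
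\end{enumerate}
The last three types are the CAP forms. The factorizations in \cite[Proposition 2.3.1]{PS} show that the spinor $L$-function has a pole at $s=3/2$ exactly when $\Pi_F$ has the trivial character as a constituent. In that case the formulas above give $\lambda(p)\ge0$ for all $p\nmid N$. In all other cases $\Pi_F$ lies in $\cA_1$, $\cA_2$ or $\cA_4$.

Suppose that $F$ is not CAP. Then $q_F$ is the conductor of $\Pi_F$. By \cite[Section 2.4]{PS}, the parameters $\mu_i$ are $\frac12,\frac32,k-\frac32,k-\frac12$, and $q_F\ll N^C$ for an absolute constant $C$. Therefore
\begin{equation}\label{e:QF}
Q(\Pi_F)~\le~4q_Fk^2~\ll_N~k^2.
\end{equation}
If $N$ is squarefree, then $q_F\mid N^2$. Indeed, by \cite[Table A.15]{RS}, an irreducible representation of $\GSp_4(\Q_p)$ with a non-zero vector fixed by the Siegel congruence subgroup of level $p$ has conductor exponent at most $2$.

\section{Negative coefficients of automorphic $L$-functions over primes}\label{s:general}
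In this section we prove Theorem \ref{t:general}. Let $\Pi\in\cA_m$ and $0<\delta<1/10$. Unless indicated otherwise, implied constants depend only on $m$ and $\delta$, and they are effective. Throughout, $y$ is sufficiently large in terms of $m$ and $\delta$, and we assume that
\begin{equation}\label{e:z}
z~:=~Q^{1/2}y^\delta~\le~y.
\end{equation}
In particular $Q\le y^2$. As in the introduction, $M(x)=\sum_{n\le x}|\lambda_\Pi(n)|n^{-1/2}$. Note that $M(x)\ge1$ for $x\ge1$.

\subsection{A summation formula}
Fix a smooth function $w:\R\to[0,1]$ supported in $[1/2,2]$ with $w(1)=1$, and let $\widehat w(u)=\int_0^\infty w(x)x^{u-1}dx$. For $X>0$ and $\chi$ as in \eqref{e:fe}, put
$$
S(X,\chi)=\sum_{n\ge1}\frac{\lambda_\Pi(n)\chi(n)}{\sqrt n}\,w\Big(\frac nX\Big).
$$
We write $S(X)$ when $r=1$.

\begin{lem}\label{l:summation}
There is a function $W$ on $(0,\infty)$, independent of $r$ and $\chi$, such that
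\begin{equation}\label{e:voronoi}
S(X,\chi)=\rho(\chi)\sum_{n\ge1}\frac{\lambda_\Pi(n)\overline\chi(n)}{\sqrt n}\,W\Big(\frac{nX}{r^m}\Big).
\end{equation}
Moreover, if $1\le Z\le y$ and $\xi\ge Q/Z$, then
\begin{equation}\label{e:dual}
\sum_{n\ge1}\frac{|\lambda_\Pi(n)|}{\sqrt n}\,|W(n\xi)|~\ll~M(Zy^\delta).
\end{equation}
\end{lem}

\begin{proof}
By Mellin inversion,
$$
S(X,\chi)=\frac1{2\pi i}\int_{(2)}\widehat w(u)L(\tfrac12+u,\Pi\times\chi)X^u\,du.
$$
Move the contour to $\Re(u)=-2$, apply \eqref{e:fe}, and expand the resulting Dirichlet series, which converges absolutely. This gives \eqref{e:voronoi} with
$$
W(x)=\frac1{2\pi i}\int_{(-2)}\widehat w(u)\gamma(\tfrac12+u)x^u\,du.
$$
The last contour may be moved to $\Re(u)=-A$ for any integer $A\ge0$. Since $\widehat w$ decays rapidly, \eqref{e:gamma} shows that $W(x)\ll_{m,A}(Q/x)^A$.

With $A=0$, we see that the terms $n\le Zy^\delta$ contribute $O(M(Zy^\delta))$ to \eqref{e:dual}. For the other terms take $A=\lceil1+1/\delta\rceil$. As $\lambda_\Pi(n)\ll\sqrt n$, they contribute
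$$
\ll\sum_{n>Zy^\delta}(Z/n)^A\ll Zy^{-\delta(A-1)}\le1.\qedhere
$$
\end{proof}

\begin{lem}\label{l:S}
For every $X>0$ we have $S(X)\ll M(z)$.
\end{lem}

\begin{proof}
If $X\le Q^{1/2}$, then $|S(X)|\le M(2X)\le M(z)$. If $X>Q^{1/2}$, apply Lemma \ref{l:summation} with $r=1$, $\xi=X$ and $Z=Q^{1/2}$.
\end{proof}

\subsection{A lower bound just beyond the conductor}
The next estimate makes no assumption on the signs of the coefficients.

\begin{prop}\label{p:lower}
If $Q\le y^{1-2\delta}$, then $M(y)\gg(y^{1-\delta}/Q)^{1/(2m)}$.
\end{prop}

\begin{proof}
Put $R=(y^{1-\delta}/Q)^{1/m}$, so that $R\ge y^{\delta/m}$. Since $y$ is large and $\omega(q)\ll\log y$, there is a prime $r\ge5$ in $(R/2,R]$ that does not divide $q$.

We have $S(1,\chi)=1$ for every $\chi$, because $w(1)=1$ and $w(n)=0$ for $n\ge2$. Sum \eqref{e:voronoi} with $X=1$ over the even primitive characters modulo $r$. By Lemma \ref{l:kloosterman},
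$$
\frac{r-3}2~\le~(m+1)\sqrt r\,\sum_{n\ge1}\frac{|\lambda_\Pi(n)|}{\sqrt n}\,\Big|W\Big(\frac n{r^m}\Big)\Big|.
$$
Since $r^{-m}\ge Q/y^{1-\delta}$, we may use \eqref{e:dual} with $Z=y^{1-\delta}$. Thus $r\ll\sqrt r\,M(y)$, and so $M(y)\gg\sqrt R$.
\end{proof}

\subsection{An upper bound in terms of the negative coefficients}
We measure the negative values at primes by
\begin{equation}\label{e:B}
B=\sum_{p\le4y,\ p\nmid q}\frac{\lambda_\Pi(p)^-}{p^{1/2+\delta}},
\qquad
E=y^{2\delta}e^B.
\end{equation}
By \eqref{e:theta}, each term of $B$ is at most $m$. Choose $p_0=p_0(m)$ so that $mp^{\theta-1/2}\le1/2$ for $p>p_0$. Let $\nu$ be the non-negative, completely multiplicative function with
$$
\nu(p)=\begin{cases}\lambda_\Pi(p)^+&\text{if }p>p_0\text{ and }p\nmid q,\\0&\text{otherwise,}\end{cases}
\qquad\text{and put}\qquad
P(x)=\sum_{n\le x}\frac{\nu(n)}{\sqrt n}.
$$
Define multiplicative functions $g$ and $h$ by $\nu=\lambda_\Pi*g$ and $\lambda_\Pi=\nu*h$. The next lemma shows that passing between $\lambda_\Pi$ and $\nu$ costs at most a factor $E$. It is the only place where higher powers of primes have to be considered.

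\begin{lem}\label{l:gh}
We have $\sum_{n\le4y}\big(|g(n)|+|h(n)|\big)n^{-1/2}\ll E$.
\end{lem}

\begin{proof}
As formal power series,
$$
\sum_{j\ge0}h(p^j)T^j=\exp\Big(\sum_{j\ge1}c_{p,j}T^j\Big),
\qquad
c_{p,j}=\frac1j\Big(\sum_{i=1}^m\alpha_{p,i}^j-\nu(p)^j\Big).
$$
The same identity holds for $g$ with $-c_{p,j}$ in place of $c_{p,j}$. Put $\sigma=\frac12+\delta$ and $C_p=\sum_{j\ge1}|c_{p,j}|p^{-j\sigma}$. Then
\begin{equation}\label{e:rankin}
\sum_{n\le4y}\frac{|h(n)|}{\sqrt n}
\le(4y)^\delta\prod_{p\le4y}\sum_{j\ge0}\frac{|h(p^j)|}{p^{j\sigma}}
\le(4y)^\delta\exp\Big(\sum_{p\le4y}C_p\Big),
\end{equation}
and likewise for $g$.

If $p\le p_0$ or $p\mid q$, then $\nu(p)=0$, and \eqref{e:theta} gives $C_p\le m\sum_{j\ge1}2^{j(\theta-1/2)}\ll1$. For any other prime, $|c_{p,1}|=\lambda_\Pi(p)^-$ and $|c_{p,j}|\le(m\beta_p)^j$ for $j\ge2$. Since $m\beta_pp^{-\sigma}\le1/2$, it follows that
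$$
C_p\le\lambda_\Pi(p)^-p^{-\sigma}+2m^2\beta_p^2\,p^{-1-2\delta}.
$$
Now use Lemma \ref{l:brumley} with $\eps=\delta/(8m^2)$, and recall that $q\le Q\le y^2$. We obtain
$$
\sum_{p\le4y}C_p\le B+\frac\delta2\log y+O(1+\omega(q))\le B+\delta\log y+O(1).
$$
Inserting this into \eqref{e:rankin} proves the lemma.
\end{proof}

\begin{prop}\label{p:upper}
We have
\begin{align}
P(y)&\ll y^\delta E\,M(z),\label{e:up1}\\
P(y/z)&\ll y^{2\delta}E^2.\label{e:up2}
\end{align}
If moreover $Q\le y^{1-2\delta}$, then
\begin{equation}\label{e:up3}
M(y)\ll y^{3\delta}E^5=y^{13\delta}e^{5B}.
\end{equation}
\end{prop}

\begin{proof}
For $0<X\le2y$, Lemmas \ref{l:S} and \ref{l:gh} give
$$
\sum_{n\ge1}\frac{\nu(n)}{\sqrt n}\,w\Big(\frac nX\Big)=\sum_{d\le4y}\frac{g(d)}{\sqrt d}\,S\Big(\frac Xd\Big)\ll E\,M(z).
$$
Integrate this against $dX/X$ over $[1/2,2y]$. All terms on the left are non-negative, and each $n\le y$ receives the weight $\widehat w(0)>0$. Hence $P(y)\ll E\,M(z)\log y$, which implies \eqref{e:up1}.

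From $\lambda_\Pi=\nu*h$ and Lemma \ref{l:gh} we get
\begin{equation}\label{e:MP}
M(x)\ll E\,P(x)\qquad(1\le x\le y).
\end{equation}
Together with \eqref{e:up1}, this yields
\begin{equation}\label{e:PP}
P(y)\ll y^\delta E^2P(z).
\end{equation}
On the other hand, since $\nu$ is non-negative and completely multiplicative,
$$
P(z)P(y/z)\le\sum_{n\le y}\frac{d_2(n)\nu(n)}{\sqrt n}\ll y^\delta P(y).
$$
Combining the last two bounds and dividing by $P(z)\ge1$ gives \eqref{e:up2}.

Finally, suppose that $Q\le y^{1-2\delta}$. Then $z\le y/z$, so $P(z)\ll y^{2\delta}E^2$ by \eqref{e:up2}. Now \eqref{e:PP} gives $P(y)\ll y^{3\delta}E^4$, and \eqref{e:up3} follows from \eqref{e:MP}.
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}
Take $\delta=\eps/(100m)$ and $y=x/4$. If $c$ is large enough, then $y$ is as large as we need in terms of $m$ and $\eps$, and $y\ge N^\eps Q^{1+\eps}$. It follows that
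$$
Q\le y^{1/(1+\eps)}\le y^{1-\eps/2}\le y^{1-2\delta}.
$$
In particular \eqref{e:z} holds. Propositions \ref{p:lower} and \ref{p:upper} give
$$
y^{24\delta}=y^{\eps/(4m)-\delta}~\ll~M(y)~\ll~y^{13\delta}e^{5B}.
$$
Since $y$ is large, we conclude that $B\ge2\delta\log y$.

The primes dividing $N$ contribute at most $m\,\omega(N)\le\frac\delta2\log y+O(1)$ to $B$, because $N\le y^{1/\eps}$. The primes with $\lambda_\Pi(p)\ge-p^{-1/2+\kappa}$ contribute at most $\sum_pp^{-1-\delta+\kappa}\ll1$, because $\kappa\le\delta/2$. So the remaining primes contribute at least $\delta\log y$. Each of them contributes at most $m$. Their number is therefore at least $(\delta/m)\log y=2\kappa\log y\ge\kappa\log x$. These are the primes required by the theorem. \qed

\section{The first negative Hecke eigenvalue over primes}\label{s:siegel}
We now return to Siegel cusp forms, with the notation of Section \ref{s:packets}. We may assume throughout that $\eps\le1$.

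\subsection{The case of non-CAP forms}\label{s:noncap}
Let $F$ be of general or Yoshida type. Then $\Pi_F\in\cA_4$, whether or not $F$ satisfies the Ramanujan conjecture, and $\lambda(p)=\lambda_{\Pi_F}(p)$ for $p\nmid N$.

\begin{proof}[Proof of Theorem \ref{t:main} for non-CAP forms]
Theorem \ref{t:general} and \eqref{e:QF} give $p_F\ll_\eps N^\eps(q_Fk^2)^{1+\eps}$. The other two bounds follow, after rescaling $\eps$, from $q_F\ll N^C$ and from $q_F\mid N^2$ for squarefree $N$.
\end{proof}

For the remaining two theorems we apply Section \ref{s:general} to $\Pi=\Pi_F$ and use the following consequence of \eqref{e:B}:
\begin{equation}\label{e:smallE}
\text{if }p_F>4y,\quad\text{then }B\le4\,\omega(N)\text{ and }E\ll_N y^{2\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:dichotomy}]
Implied constants may depend on $N$ and $\eps$. For bounded $k$ the second alternative holds by \eqref{e:theta}, so let $k$ be large. Put $\delta=\eps/20$ and $y=k^{1+\vartheta+\eps}/4\le k^3$, and suppose that $p_F>4y$. By \eqref{e:QF} we have $z\ll k^{1+3\delta}$. Hence $y/z\ge k^\vartheta$, and \eqref{e:z} holds. For $p_0<p\le k^\vartheta$ with $p\nmid N$ we have $|\lambda(p)|=\nu(p)$. So \eqref{e:up2} and \eqref{e:smallE} give
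$$
\sum_{p\le k^\vartheta,\ p\nmid N}|\lambda(p)|\ll1+k^{\vartheta/2}P(y/z)\ll k^{\vartheta/2}y^{6\delta}\le k^{\vartheta/2+\eps}.\qedhere
$$
\end{proof}

\subsection{The case of CAP forms}
Here the bound does not depend on $k$, as was observed in \cite[Proposition 3.3.1]{PS}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{t:main} for CAP forms]
By hypothesis, $\Pi_F$ lies in $\cA_1$ or $\cA_2$. In each of the cases (3)--(5) of Section \ref{s:packets}, the inequality $\lambda_{\Pi_F}(p)<0$ implies $\lambda(p)<0$; in case (3) this is because $p^{1/2}+p^{-1/2}>2$. For a given $N$ only finitely many $\Pi_F$ occur. Indeed, there are finitely many quadratic characters unramified outside $N$, and forms of Soudry type have weight at most $2$. Theorem \ref{t:general} now gives $p_F\ll_N1$.
\end{proof}

\subsection{Forms of Yoshida type}
Let $\Pi_F=\pi_1\boxplus\pi_2$. In this subsection implied constants may depend on $N$ and $\eps$. The product of the levels of $\pi_1$ and $\pi_2$ is $q_F\ll N^C$. So both newforms lie on one of finitely many groups $\Gamma_0(q_F)$, and $\pi_1$, which has weight $2$, belongs to a finite set.

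We quote two estimates. Lau, Liu and Ye \cite{LLY} proved that $L(\frac12+it,f_1\times f_2)\ll\ell^{2/3+\delta}$ for a fixed cusp form $f_1$ and a holomorphic Hecke eigenform $f_2$ of weight $\ell$ on a fixed Hecke congruence subgroup, with polynomial dependence on $t$. Thorner \cite[Theorem 1.2]{Th} proved that $|L(1,\pi\times\pi')|\gg_{d,\pi',\delta}Q(\pi)^{-\delta}$ for unitary cuspidal representations $\pi$ of $\GL_d(\A)$ and fixed $\pi'$; this constant is ineffective.

Put $N'=N\prod_{p\le p_0}p$. As $\pi_1$ and $\pi_2$ are tempered, the Euler factors at $p\mid N'$ are bounded above and below for $\Re(s)\ge1/2$. Hence, for every $\delta>0$ and some $A$ independent of $k$,
\begin{equation}\label{e:RS}
L^{N'}(\tfrac12+it,\pi_1\times\pi_2)\ll_\delta k^{2/3+\delta}(1+|t|)^A,
\qquad
|L^{N'}(1,\pi_1\times\pi_2)|\gg_\delta k^{-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:yoshida}]
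By Theorem \ref{t:main} we may assume that $k$ is large. Put $\delta=\eps/50$ and $y=k^{4/3+\eps}\le k^3$, and suppose that $p_F>4y$. We have $z\ll ky^\delta$, so \eqref{e:z} holds. Deligne's bound $|\lambda_{\Pi_F}(n)|\le d_4(n)$ gives $M(z)\ll k^{1/2}y^{2\delta}$. By \eqref{e:up1} and \eqref{e:smallE},
\begin{equation}\label{e:Py}
P(y)\ll k^{1/2}y^{5\delta}.
\end{equation}

Consider
$$
D(s)=L^{N'}(s,\pi_1\times\pi_1)\,L^{N'}(s,\pi_1\times\pi_2)=\sum_{n\ge1}\frac{b(n)}{n^s}.
$$
The function $b$ is multiplicative, and $|b(n)|\le d_8(n)$. We have $b(p)=\lambda_{\pi_1}(p)\lambda(p)$ for $p\nmid N'$, and $b(p)=0$ for $p\mid N'$. So $|b(p)|\le2\nu(p)$ for all $p\le y$. Write $n\le y$ as $n=n_1n_2$, with $n_1$ squarefree, $n_2$ squarefull and $\gcd(n_1,n_2)=1$. Then $b(n)\ll y^\delta\nu(n_1)$. For each $n_1$ there are $O((y/n_1)^{1/2})$ choices of $n_2$. Thus \eqref{e:Py} gives
\begin{equation}\label{e:bsum}
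\sum_{n\le y}|b(n)|\ll y^{1/2+\delta}P(y)\ll k^{1/2}y^{1/2+6\delta}.
\end{equation}

In the half-plane $\Re(s)\ge1/2$, the only singularity of $D(s)$ is the simple pole of its first factor at $s=1$. That factor ranges over a finite set. By Mellin inversion, a shift to $\Re(s)=1/2$ and \eqref{e:RS},
$$
\sum_{n\ge1}b(n)\,w\Big(\frac{2n}y\Big)=\frac y2\,\widehat w(1)\operatorname*{Res}_{s=1}D(s)+O\big(y^{1/2}k^{2/3+\delta}\big),
\qquad
\Big|\operatorname*{Res}_{s=1}D(s)\Big|\gg k^{-\delta}.
$$
Comparing with \eqref{e:bsum} and using $k\le y$, we find that $y^{1/2}\ll k^{2/3}y^{7\delta}$. This gives $k^{\eps/2}\ll k^{21\eps/50}$, which is false for large $k$. Hence $p_F\le4k^{4/3+\eps}$.
\end{proof}

\subsection{Closing remarks}

\begin{rmk}
Theorem \ref{t:general} also gives a bound for the first negative eigenvalue in the progression $1\bmod\ell$; compare \cite[Theorem 1.1.2]{PS}. Let $F$ be non-CAP, and let $\Pi$ be the isobaric sum of the twists of $\Pi_F$ by all Dirichlet characters modulo $\ell$. Then $\Pi\in\cA_{4\varphi(\ell)}$ and $Q(\Pi)\ll_{N,\ell}k^{2\varphi(\ell)}$. For $p\nmid N\ell$, the coefficient $\lambda_\Pi(p)$ equals $\varphi(\ell)\lambda(p)$ if $p\equiv1\bmod\ell$, and vanishes otherwise. So $\eta(p)<0$ for some prime $p\equiv1\bmod\ell$ with $p\ll_{N,\ell,\eps}k^{2\varphi(\ell)+\eps}$.
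\end{rmk}

\begin{rmk}
The argument stops at the exponent $2$ because of Proposition \ref{p:lower}: the functional equation sends $n=1$ to integers of size about $Q$, and we have no comparable lower bound for $M(y)$ when $y<Q$. A smaller exponent for forms of general type would in particular exclude the possibility that $0\le\lambda(p)\le p^{-1/2}$ for all $p\le k^{2-\delta}$. We do not know how to do this.
\end{rmk}

\end{document}
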